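\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\S{\mathcal S}
\def\G{\mathcal G}
\def\M{\mathcal M}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the number of covering systems of given joint multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M'(s)$ be the largest number of covering systems of the integers which together use each modulus at most $s$ times. Balister and Walker Mackay proved that $M'(s)=e^\gamma s(\log s+O(\log\log s))$ and asked for the second term. We determine the second term and locate the third one: for large $s$,
\[
c\sqrt{\log_4 s}\ \le\ \frac{M'(s)}{e^\gamma s}-\log s-\log\log s\ \le\ C\log_4 s,
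\]
where $\log_4$ is the fourth iterated logarithm and $c,C>0$ are absolute constants. So there is no term in $\log\log\log s$, and yet the natural construction misses the optimum by an unbounded multiple of $s$. The upper bound comes from a weighted covering inequality proved with decision trees of small depth. The lower bound comes from a linear colouring of sets of small primes.
\end{abstract}

\section{Introduction}

A covering system is a finite family of residue classes whose union is $\Z$. The multiplicity of a family of classes is the largest number of its members that share a modulus. Let $M(s)$ be the largest $M$ for which some family of multiplicity at most $s$ covers every integer at least $M$ times. Let $M'(s)$ be the largest $M$ for which some family of multiplicity at most $s$ splits into $M$ covering systems. Balister and Walker Mackay \cite{bw} proved that
\begin{equation}\label{EQbw}
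M(s)=e^\gamma s\bigl(\log s+(2\log 2+o(1))\log\log s\bigr)
\quad\mbox{and}\quad
M'(s)\ge e^\gamma s(\log s+\log\log s)-O(s).
\end{equation}
Since $M'(s)\le M(s)$, the coefficient of $\log\log s$ for $M'(s)$ lies between $1$ and $2\log 2$. They left the following question open.\\

\noindent{\bf Question (Balister and Walker Mackay).} {\em What is the coefficient of $\log\log s$ in the expansion of $M'(s)/(e^\gamma s)$?}\\

The question is about how large a prime can be and still be useful. Call an integer $x$-smooth if its prime factors are at most $x$, and set
\[
R(x):=\sum_{m\ x\mbox{\scriptsize -smooth}}\frac1m=\prod_{q\le x}\Bigl(1-\frac1q\Bigr)^{-1}=e^\gamma\log x+O(1).
\]
The densities of the classes of a covering system add up to at least $1$. Hence $x$-smooth moduli can supply at most $sR(x)$ covering systems, and the lower bound in (\ref{EQbw}) says that this is attained up to $O(s)$ for $x=s\log s$. One has to decide what the primes beyond $s\log s$ can add.

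Covering systems were introduced by Erd\H os \cite{erdos}. Even the finiteness of $M'(1)$ is deep, as it is equivalent to Hough's theorem \cite{hough} that systems with distinct moduli have bounded least modulus. The distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{bbmst} gave a simpler proof. It was applied to systems of multiplicity $s$ by Klein, Koukoulopoulos and Lemieux \cite{kkl}, and it is the basis of the upper bound for $M(s)$ in \cite{bw}. That bound is sharp for $M(s)$, so any improvement for $M'(s)$ has to treat the covering systems one at a time.

From now on $s$ is sufficiently large, all implied constants are absolute, and
\[
L_1:=\log s,\qquad L_2:=\log L_1,\qquad L_3:=\log L_2,\qquad L_4:=\log L_3.
\]
Our first result is the following.

\begin{theorem}\label{THM1}
We have $M'(s)\le e^\gamma s\bigl(L_1+L_2+300L_4+O(1)\bigr)$.
\end{theorem}

Thus the coefficient in the question is $1$, and $M(s)-M'(s)\sim(2\log2-1)e^\gamma s\log\log s$. One might then expect the lower bound in (\ref{EQbw}) to be sharp up to $O(s)$. Our second result shows that it is not, and that the fourth logarithm in Theorem \ref{THM1} belongs to the problem.

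\begin{theorem}\label{THM2}
There is an absolute constant $c>0$ such that $M'(s)\ge e^\gamma s\bigl(L_1+L_2+c\sqrt{L_4}\bigr)$.
\end{theorem}

We do not determine the exact order of the third term between $\sqrt{L_4}$ and $L_4$. We also consider only $\Z$, whereas \cite{bw} treats rings of $S$-integers in global fields.

Let us describe the proof of Theorem \ref{THM1}. We give each modulus a price, in such a way that the prices add up to $e^\gamma(L_1+L_2+O(L_4))$ and every covering system of multiplicity at most $s$ costs almost $1$. A modulus $m$ with no large prime factor has price $1/m$, and the others must be much cheaper. To bound the cost of a system from below, we pick a random integer and reveal its residues one prime at a time, always at a prime which carries a noticeable part of the remaining classes. This stops after $L_2^{O(1)}$ steps. At that point the local lemma produces uncovered integers, unless the classes attached to a single large prime have become concentrated. The construction for $M(s)$ in \cite{bw} obtains such concentration from rare coincidences spread over very many primes. We show that a tree of small depth cannot detect these coincidences, except among very small primes. The argument is applied twice, the second time to the few prime factors left over by the first, and this gives $L_4$. For Theorem \ref{THM2} we go the other way. The primes below $L_2/8$ are so few that all their residues can be prescribed, and coincidences among them can be exploited with a moderate loss.

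Querying influential coordinates until none is left is a familiar device in the study of Boolean functions; see the work of Smyth \cite{smyth} and of Kahn, Saks and Smyth \cite{kss} on approximate partitions into subcubes. Section \ref{SECinfinity} is a standard use of the distortion method. The discrete model of Section \ref{SECTHM2}, the splitting step and the use of a common centre for many moduli are taken from \cite{bw}.

Section \ref{SECPrelim} fixes the notation and contains two preliminary lemmas. Theorems \ref{THM1} and \ref{THM2} are proved in Sections \ref{SECTHM1} and \ref{SECTHM2}, and two auxiliary proofs are postponed to the appendix.

\section{Preliminary results}\label{SECPrelim}

The letters $p,q$ denote primes. We write $\omega(m)$ for the number of distinct prime factors of $m$, $\tau(m)$ for its number of divisors and $P^+(m)$ for its largest prime factor. The modulus of a class $A$ is $m_A$. We use the estimates of Chebyshev and Mertens without comment.

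\subsection{Cells, trees and weights}

A finite family of classes lives in a finite product $\prod_q\Z/q^{\nu_q}\Z$, on which $\P$ denotes the uniform probability. Then $\P(A)=1/m_A$, and $A$ depends only on the coordinates $q\mid m_A$.

\begin{definition}
A cell is a set obtained by fixing some coordinates, which are said to be revealed. The mass of a family $\A$ in a cell $C$, and the weight in $C$ of an unrevealed prime $q$, are
\[
\mu(\A\,|\,C):=\sum_{A\in\A}\P(A\,|\,C)\qquad\mbox{and}\qquad \sum_{A\in\A,\ q\mid m_A}\P(A\,|\,C).
\]
A tree is a deterministic procedure which reveals coordinates one after the other, each choice depending on the values already seen. Its leaves are cells that partition the starting cell. Its depth is the largest number of coordinates that it reveals.
\end{definition}

We denote by $\ell$ the leaf that contains a random point. For each class $A$, the conditional probability of $A$ is a martingale along the tree.

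\begin{lemma}\label{LEMlll}
Let $C$ be a cell and $\A$ a family with $\omega(m_A)\le w$ for all $A\in\A$. Assume that no member of $\A$ contains $C$ and that every unrevealed prime has weight at most $1/(8w)$. Then the proportion of $C$ not covered by $\A$ is at least $e^{-4\mu(\A|C)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMlll}]
The local lemma \cite[Lemma 5.1.1]{as} states the following. If numbers $x_A\in[0,1)$ satisfy $\P(A\,|\,C)\le x_A\prod_{B\sim A}(1-x_B)$ for a dependency graph $\sim$, then no event occurs with probability at least $\prod_A(1-x_A)$. Join two classes when their moduli share an unrevealed prime, and take $x_A=2\P(A\,|\,C)$. A class which meets $C$ has an unrevealed prime, so $x_A\le1/4$. Moreover $\sum_{B\sim A}x_B\le1/4$. Hence the hypothesis holds, and $\prod_A(1-x_A)\ge e^{-2\sum_Ax_A}$.
\end{proof}

\subsection{Split integers}

\begin{definition}
An integer $n$ is $z$-split if $n=ef$, where $e\le z^{1/4}$ and $f$ is a product of distinct primes larger than $z$. In that case $e$ is the $z$-smooth part of $n$.
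\end{definition}

Most integers are split at one of a few prescribed scales. This is a simple form of the fact that integers with densely spaced divisors are rare (see Tenenbaum \cite{tenenbaum}). The proof is in the appendix.

\begin{lemma}\label{LEMsplit}
Let $z_0$ be sufficiently large, let $z_j:=z_0^{16^j}$ and let $y\ge z_J$. The sum of $1/n$ over the $y$-smooth integers $n$ which are $z_j$-split for no $j\in\{1,\dots,J\}$ is at most $2\,(0.99^J+1/z_0)R(y)$.
\end{lemma}

\section{Proof of Theorem \ref{THM1}}\label{SECTHM1}

\subsection{The price of a modulus}\label{SECprice}

We set
\[
y:=sL_1L_3^{300},\qquad y_1:=sL_1L_2^{300},\qquad Y:=sL_1^7.
\]
A prime is called small if it is at most $y$, large if it lies in $(y,Y]$, and huge otherwise. The parameters of our trees are
\[
w:=\lceil5L_2\rceil,\quad H:=\frac{L_2}{50},\quad N:=8H+2,\quad\theta_1:=\frac1{32wN},\quad\theta:=\theta_1^3,\quad D:=\lceil2L_2\rceil\Bigl\lceil\frac{2wN}{\theta}\Bigr\rceil\ll L_2^9.
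\]
We also need two sequences of scales. Let
\[
v:=\lceil500L_3\rceil,\quad\Omega_1:=(D+1)^w,\quad\Omega_2:=(D+1)^v,\quad z_j:=\Omega_1^{48\cdot16^j},\quad z'_j:=\Omega_2^{48\cdot16^j},
\]
\[
J:=\lceil100L_3\rceil,\qquad J':=\lceil100L_4\rceil,\qquad\delta:=\frac1{8JJ'}.
\]
Since $100\log16<278$, we have
\begin{equation}\label{EQscales}
R(z_J)\ll L_2^{280},\qquad R(z'_{J'})\ll L_3^{280},\qquad z'_{J'}\le z_0,\qquad z_J\le y.
\end{equation}
There are four types of moduli $m$.
\begin{itemize}
\item[(I)] $m$ is $y$-smooth and $\omega(m)\le w$.
\item[(II)] $m=pn$, where $p$ is large, $n$ is $y$-smooth and $\omega(m)\le w$.
\item[(III)] $m$ is $Y$-smooth and is not of type I or II.
\item[(IV)] $m$ has a huge prime factor.
\end{itemize}
A modulus $m=pn$ of type II is called regular in the following two cases.
\begin{itemize}
\item[--] $p>y_1$, and $n$ is $z_j$-split for some $1\le j\le J$. The label of $m$ is the least such $j$, and $e(m)$ is the $z_j$-smooth part of $n$.
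\item[--] $p\le y_1$, and $n$ is $z_j$-split for some $1\le j\le J$, is $z'_i$-split for some $1\le i\le J'$, and has at most $v$ distinct prime factors not exceeding $z_J$. The label of $m$ is the pair formed by the least such $j$ and the least such $i$, and $e(m)$ is the $z'_i$-smooth part of $n$.
\end{itemize}
With $\rho_p:=sR(y)/p\le1$, we define for moduli of type II
\[
b(m):=\frac2{\Omega_2}+\frac{16\rho_p\,\tau(e(m))}{\delta^2}\quad\mbox{if $m$ is regular},\qquad b(m):=8\quad\mbox{otherwise}.
\]

\begin{definition}
The price of $m$ is $c(m)/m$, where $c(m)$ is equal to
\[
1,\qquad\frac1H+b(m),\qquad\sqrt{L_1},\qquad C_0\sqrt{L_1}\,\frac{s\,\tau(m)^2\log^2P^+(m)}{P^+(m)}
\]
for the types I, II, III and IV respectively. Here $C_0$ is the absolute constant of Lemma \ref{LEMinfinity} below.
\end{definition}

\begin{proposition}\label{PROPtotal}
We have $\sum_{m\ge1}c(m)/m\le R(y)+O(1)$.
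\end{proposition}

\begin{proposition}\label{PROPcost}
Every covering system $\A$ of multiplicity at most $s$ satisfies $\sum_{A\in\A}c(m_A)/m_A\ge1-1/L_1$.
\end{proposition}

Adding the inequality of Proposition \ref{PROPcost} over $M'(s)$ systems of joint multiplicity at most $s$ gives $M'(s)(1-1/L_1)\le s(R(y)+O(1))$. Since $\log y=L_1+L_2+300L_4$, this is Theorem \ref{THM1}.

\begin{proof}[Proof of Proposition \ref{PROPtotal}]
Type I contributes at most $R(y)$. For type II we use
\[
R(y)\sum_{y<p\le Y}\frac1p\ll L_2,\qquad R(y)\sum_{y<p\le y_1}\frac1p\ll L_3.
\]
The terms $1/H$ and $2/\Omega_2$ therefore contribute $O(1)$. The sum of $1/n$ over $y$-smooth $n$ with more than $v$ prime factors up to $z_J$ is at most $2^{-v}R(z_J)R(y)\ll R(y)/L_2$. Together with Lemma \ref{LEMsplit}, this shows that the sum of $1/n$ over the irregular moduli $pn$ with a given $p$ is $O(R(y)/L_2)$ if $p>y_1$, and $O(R(y)/L_3)$ if $p\le y_1$. So irregular moduli contribute $O(1)$.

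If $n_z$ denotes the $z$-smooth part of $n$, then $\sum\tau(n_z)/n=R(y)R(z)$, the sum being over $y$-smooth $n$. Moreover $\sum_{p>t}\rho_p/p\ll s/t$ for $t\ge y$. By (\ref{EQscales}), the remaining term of $b$ contributes
\[
\ll\delta^{-2}R(y)\Bigl(\frac s{y_1}R(z_J)+\frac syR(z'_{J'})\Bigr)\ll\delta^{-2}\bigl(L_2^{-20}+L_3^{-20}\bigr)\ll1.
\]

A modulus of type III has more than $w$ distinct prime factors, or at least two large prime factors counted with multiplicity. The sum of $1/m$ over these moduli is
\[
\ll2^{-w}\prod_{q\le Y}\Bigl(1+\frac2{q-1}\Bigr)+R(y)\Bigl(\sum_{y<p\le Y}\frac1{p-1}\Bigr)^2\ll L_1^{2-5\log2}+\frac{L_2^2}{L_1},
\]
so type III contributes $o(1)$. Finally $\sum_{P^+(m)=p}\tau(m)^2/m\ll(\log p)^4/p$, so type IV contributes
\[
\ll\sqrt{L_1}\,s\sum_{p>Y}\frac{(\log p)^6}{p^2}\ll\frac{s\,L_1^{11/2}}Y\ll1.\qedhere
\]
\end{proof}

The rest of the section proves Proposition \ref{PROPcost}. We fix a covering system $\A$ of multiplicity at most $s$. Let $\S$ be the family of its classes of type I. For a large prime $p$, let $\A_p$ be the family of its classes of type II with modulus divisible by $p$, and write $\alpha_p(C):=\mu(\A_p\,|\,C)$. Let $X$ be the product of the coordinates of the small and large primes, and let $G\subset X$ be the set of points that lie in no class of type I or II.

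\subsection{The primes at infinity}\label{SECinfinity}

\begin{lemma}\label{LEMinfinity}
For a suitable absolute constant $C_0$, we have $\sqrt{L_1}\,\P(G)\le\sum c(m_A)/m_A$, where the sum is over the classes of $\A$ of types III and IV.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMinfinity}]
Let $G'\subset X$ be the set of points in no class with $Y$-smooth modulus. As $G\setminus G'$ is covered by the classes of type III, it suffices to bound $\P(G')$.

Choose a uniform point of $X$, and then choose the coordinates of the huge primes in increasing order, as follows. Write the modulus of a class with $P^+(m_A)=p$ as $p^{k_A}n_A$ with $p\nmid n_A$. Let $a_p$ be the sum of $p^{-k_A}$ over those of these classes which agree, modulo $n_A$, with the coordinates already chosen. If $a_p\le1/2$, choose the coordinate $p$ uniformly among the values that avoid all these classes. Otherwise choose it uniformly and declare a failure.

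Since $\A$ covers, a failure occurs whenever the starting point is in $G'$. So $\P(G')\le4\sum_{p>Y}\E\,a_p^2$. Each coordinate has conditional density at most $2$, so a class modulo $d$ has probability at most $2^{\omega(d)}/d$. For $n$ composed of primes less than $p$, an Euler product gives
\[
\sum_{n'}\frac{2^{\omega([n,n'])}}{[n,n']}\le\frac{2^{\omega(n)}\tau(n)}n\prod_{q<p}\Bigl(1+\frac2{q-1}\Bigr)\ll\frac{\tau(n)^2\log^2p}n,
\]
where $n'$ runs over all integers composed of primes less than $p$. Expanding $a_p^2$ and using the bound on the multiplicity, we obtain
\[
\E\,a_p^2\ll\frac{s\log^2p}p\sum_{P^+(m_A)=p}\frac{\tau(m_A)^2}{m_A}.\qedhere
\]
\end{proof}

\subsection{Cells without heavy primes}

The next result says that large primes cannot help each other to cover a cell in which every small prime is light.

\begin{proposition}\label{PROPlight}
Let $C$ be a cell of $X$ in which no large prime is revealed. Assume that
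\[
\mu(\S\,|\,C)<1,\qquad\sum_p\alpha_p(C)\le H,\qquad\alpha_p(C)\le\frac14\quad\mbox{for every large }p,
\]
and that every unrevealed small prime has weight less than $\theta$ for $\S\cup\bigcup_p\A_p$. Then $\P(G\,|\,C)\ge L_1^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPlight}]
All probabilities are conditional on $C$, and we discard the classes that miss $C$. Start from the families $\A_p$, and merge two of them as long as there are two of mass at most $1/8$. We get groups $\G_1,\dots,\G_r$ of mass at most $1/4$, with $r\le8H+1$. Put $\G_0:=\S$. For an unrevealed small prime $q$, let $W_i(q)$ be its weight for $\G_i$, so that $\sum_iW_i(q)<\theta$.

For each $i\ge1$ we define a tree starting from $C$. It first reveals the large primes of $\G_i$. Then, as long as some unrevealed small prime has weight at least $\theta_1$ for $\G_i$, it reveals the least such prime. Let $\ell_i$ be its leaf and $V_i$ the set of primes that it reveals. The maximal inequality for nonnegative martingales gives
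\begin{equation}\label{EQdoob}
\P(q\in V_i)\le W_i(q)/\theta_1\qquad\mbox{for every small }q.
\end{equation}
Call $\ell_i$ good if $\mu(\G_i\,|\,\ell_i)\le1/2$. This has probability at least $1/2$.

Now sample $\ell_1,\dots,\ell_r$ independently, each conditioned on being good, and write $\P^*,\E^*$ for this experiment. Conditioning multiplies the expectation of a nonnegative function of $\ell_i$ by at most $2$. By (\ref{EQdoob}),
\[
\P^*(V_1,\dots,V_r\mbox{ are not pairwise disjoint})\le\frac4{\theta_1^2}\sum_q\sum_{1\le i<j}W_i(q)W_j(q)\le\frac{2\theta wH}{\theta_1^2}\le\frac14.
\]

For a class $A$ and $j\ge1$, put $\varphi_j(A):=\P(A\,|\,\ell_j)/\P(A)$. Say that $j$ touches $A$ if $V_j$ contains a prime dividing $m_A$. If it does not, then $\varphi_j(A)=1$. Call $A\in\G_i$ dirty if some $j\ne i$ touches it, and set
\[
\Delta:=\sum_{A\ \mathrm{dirty}}\P(A)\prod_{j=1}^r\varphi_j(A).
\]
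Whether $j$ touches $A$ is decided by coordinates on which $A$ does not depend. So, for $A\in\G_i$ and $j\ne i$,
\[
\E\bigl[\varphi_j(A)1_{j\ \mathrm{touches}\ A}\bigr]=\P(j\mbox{ touches }A\,|\,A)=\P(j\mbox{ touches }A)\le t_j:=\sum_{q\mid m_A}\frac{W_j(q)}{\theta_1},
\]
where the sum is over unrevealed small primes. We have $\sum_jt_j\le w\theta_1^2$, and $\E^*\varphi_i(A)\le2$ when $i\ge1$. By independence, $A$ contributes to $\E^*\Delta$ at most
\[
2\,\P(A)\Bigl(\prod_{j\ne i}(1+2t_j)-1\Bigr)\le8w\theta_1^2\,\P(A).
\]
Hence $\E^*\Delta\le8w\theta_1^2(1+H)\le\theta_1/4$. So, with $\P^*$-probability at least $1/2$, the sets $V_i$ are pairwise disjoint and $\Delta\le\theta_1$.

For such a tuple, $C':=C\cap\ell_1\cap\dots\cap\ell_r$ is a cell of probability $\prod_i\P(\ell_i)$, and $\P(A\,|\,C')=\P(A)\prod_j\varphi_j(A)$. Different tuples give disjoint cells, so these cells have total probability at least $2^{-r-1}$. In $C'$ the dirty classes have mass $\Delta$. A class of $\G_i$ which is not dirty has the same probability as in $\ell_i$, with the convention $\ell_0=C$. Therefore no class contains $C'$, the total mass is at most $2+r/2$, and every unrevealed prime has weight at most $\theta+r\theta_1+\theta_1\le1/(8w)$. Lemma \ref{LEMlll} gives
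\[
\P(G\,|\,C)\ge2^{-r-1}e^{-8-2r}\ge e^{-24H-12}\ge L_1^{-1/2}.\qedhere
\]
\end{proof}

\subsection{One large prime along a tree of small depth}

The aim of this section is the following estimate.

\begin{proposition}\label{PROPonep}
Consider a tree of depth at most $D$ which starts from $X$ and reveals only small primes. For every large prime $p$,
\[
\P\bigl(\alpha_p(\ell)>1/4\bigr)\le\sum_{A\in\A_p}\frac{b(m_A)}{m_A}.
\]
\end{proposition}

To allow an iteration, we work with families whose classes $A$ carry coefficients $g_A\ge0$. For such a family we write $\alpha(\ell):=\sum_Ag_A\P(A\,|\,\ell)$. We fix $\rho\in(0,1]$.

\begin{definition}
Let $\M$ be a set of $x$-smooth integers and let $\lambda>0$. A function $h:\M\to[0,\infty)$ is an $(x,\lambda)$-bound if the inequality
\[
\P\bigl(\alpha(\ell)>\lambda\bigr)\le\sum_Ag_A\frac{h(m_A)}{m_A}
\]
holds for
\begin{itemize}
\item[(i)] every finite family with moduli in $\M$ such that $\sum_{m_A=m}g_A\le\rho/R(x)$ for all $m$,
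\item[(ii)] every product probability $\P$ which is uniform on the coordinates of the primes up to $x$,
\item[(iii)] every tree of depth at most $D$.
\end{itemize}
\end{definition}

\begin{lemma}\label{LEMsecond}
On any set of $x$-smooth integers, $h(m)=\rho\,\tau(m)/\lambda^2$ is an $(x,\lambda)$-bound.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMsecond}]
By Jensen's inequality,
\[
\E\,\alpha(\ell)^2\le\E\Bigl(\sum_Ag_A1_A\Bigr)^2\le\sum_{A,B}g_Ag_B\frac{\gcd(m_A,m_B)}{m_Am_B}.
\]
The sum of $\gcd(m,n)/n$ over $x$-smooth $n$ is at most $\tau(m)R(x)$. We conclude by (i) and Markov's inequality.
\end{proof}

This bound is weak because $\tau(m)$ has mean $R(x)$. The next lemma removes the primes above $z$ from it.

\begin{lemma}\label{LEMreduction}
Let $k\ge1$ and $\Omega:=(D+1)^k$, and assume that $\Omega^{48}\le z\le x$ and $4/\Omega\le\lambda\le1$. Let $\M$ be a set of $x$-smooth and $z$-split integers $m=ef$ with $\omega(f)\le k$. If $h$ is a $(z,\lambda/2)$-bound on the set of their parts $e$, then $ef\mapsto h(e)+1/\Omega$ is an $(x,\lambda)$-bound on $\M$.
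\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMreduction}]
Fix a family, a probability and a tree as in the definition. Write $m_A=e_Af_A$ and
\[
\mu:=\sum_A\frac{g_A}{m_A},\qquad E:=z^{1/4},\qquad\eta:=\frac\lambda{4\Omega E}.
\]
Call box a residue class whose modulus is a product of at most $k$ distinct primes of $(z,x]$; the modulus $1$ is allowed. For a box $\beta$ put
\[
F(\beta):=\sum_{A\subset\beta}g_A\P(A\,|\,\beta),
\]
and say that $\beta$ is heavy if $F(\beta)\ge\eta$. By (i), the values of $F$ on the boxes of a given modulus add up to at most $\rho\le1$. So each modulus has at most $1/\eta$ heavy boxes. Each class lies in at most $2^k\le\Omega$ boxes, whence
\begin{equation}\label{EQheavy}
\sum_{\beta\ \mathrm{heavy}}\P(\beta)\le\frac{\Omega\mu}\eta.
\end{equation}
A leaf sees a box if it is contained in the box and all primes of the modulus of the box are revealed. A leaf sees at most $\Omega$ boxes. If $A$ meets $\ell$, let $\beta(A,\ell)$ be the box containing $A$ whose modulus is the product of the revealed primes of $f_A$. It is seen by $\ell$, and
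\begin{equation}\label{EQtiny}
\P(A\,|\,\ell)\le e_A\,\P(A\,|\,\beta(A,\ell))\le E\,\P(A\,|\,\beta(A,\ell)).
\end{equation}

\noindent Step 1: A second heavy box is rarely seen.\\
For a heavy box $\beta$ of modulus $d$, let $B_\beta$ be the set of points of $\beta$ whose leaf sees a heavy box with a modulus $d'$ that does not divide $d$. Condition on $\beta$. If $B_\beta$ occurs, let $q$ be the prime dividing $d'$ but not $d$ which is revealed last. At the moment when $q$ is revealed, $d'/q$ is composed of primes already revealed and of primes dividing $d$. This leaves at most $\Omega^2$ possibilities for $d'$. For each of them, at most $1/\eta$ residues modulo $q$ belong to a heavy box of modulus $d'$. The coordinate $q$ is still uniform, $q>z$, and there are at most $D\le\Omega$ moments to consider. Hence $\P(B_\beta\,|\,\beta)\le\Omega^3/(\eta z)$, and (\ref{EQheavy}) gives
\[
\Sigma:=\sum_{\beta\ \mathrm{heavy}}\P(B_\beta)\le\frac{\Omega^4\mu}{\eta^2z}.
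\]
If a leaf sees two heavy boxes, their moduli are distinct, so the leaf is contained in some $B_\beta$. This has probability at most $\Sigma$.\\

\noindent Step 2: Decomposition of $\alpha(\ell)$.\\
If $A$ lies in a heavy box, fix one such box $\beta_A$ whose modulus has the fewest prime factors. Split the sum defining $\alpha(\ell)$ as $\alpha^{(0)}+\alpha^{(1)}+\alpha^{(2)}$, according to whether $\beta(A,\ell)$ is not heavy, is heavy but different from $\beta_A$, or is equal to $\beta_A$. By (\ref{EQtiny}),
\[
\alpha^{(0)}\le\Omega E\eta=\lambda/4.
\]
Suppose that $A$ contributes to $\alpha^{(1)}$. By the choice of $\beta_A$, the modulus of $\beta(A,\ell)$ does not divide that of $\beta_A$, so $A\cap\ell\subset B_{\beta_A}$. Therefore
\[
\E\,\alpha^{(1)}\le\sum_{\beta\ \mathrm{heavy}}\ \sum_{A\subset\beta}g_A\P(A\cap B_\beta).
\]
The set $B_\beta$ is a union of sets $\ell\cap\beta$. Fix one of them, and sort the classes $A\subset\beta$ which meet it according to the box $\beta'=\beta\cap\beta(A,\ell)$. There are at most $\Omega$ such boxes. As in (\ref{EQtiny}), each of them contributes at most $EF(\beta')\le E$ to $\sum_{A\subset\beta}g_A\P(A\,|\,\ell\cap\beta)$. Thus $\E\,\alpha^{(1)}\le\Omega E\Sigma$, and $\P(\alpha^{(1)}>\lambda/4)\le\Sigma/\eta$.

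Since $1/\eta\le\Omega^2E$, the probability that $\ell$ sees two heavy boxes or that $\alpha^{(1)}>\lambda/4$ is at most
\begin{equation}\label{EQerror}
\frac{2\Sigma}\eta\le\frac{2\Omega^4\mu}{\eta^3z}\le\frac{2\Omega^{10}\mu}{z^{1/4}}\le\frac\mu\Omega.
\end{equation}

\noindent Step 3: Passing to the parts $e_A$.\\
Let $\beta$ be a heavy box of modulus $d$. For each $A$ with $\beta_A=\beta$, take the class modulo $e_A$ which contains $A$, and give it the coefficient $g_Ad/f_A$. In this new family the coefficients of a given modulus add up to at most
\[
\frac\rho{R(x)}\prod_{z<q\le x}\Bigl(1-\frac1q\Bigr)^{-1}=\frac\rho{R(z)}.
\]
Let $\alpha^\beta(\ell)$ be the corresponding sum. It is the same for $\P$ and for $\P(\cdot\,|\,\beta)$, and the latter is a product probability which is uniform on the primes up to $z$. If $\alpha(\ell)>\lambda$ and the event estimated in (\ref{EQerror}) does not occur, then $\ell$ sees exactly one heavy box $\beta$, and $\alpha^\beta(\ell)\ge\alpha^{(2)}>\lambda/2$. By the hypothesis on $h$,
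\[
\P(\alpha(\ell)>\lambda)\le\frac\mu\Omega+\sum_{\beta\ \mathrm{heavy}}\P(\beta)\,\P\bigl(\alpha^\beta(\ell)>\lambda/2\,\big|\,\beta\bigr)\le\frac\mu\Omega+\sum_Ag_A\frac{h(e_A)}{e_Af_A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROPonep}]
The tree does not reveal $p$. So $\alpha_p(\ell)$ is unchanged if we replace each class modulo $pn$ by the class modulo $n$ containing it, with coefficient $1/p$. The coefficients of a given modulus add up to at most $s/p=\rho_p/R(y)$, and we take $\rho=\rho_p$.

If $\alpha_p(\ell)>1/4$, then either the irregular classes contribute more than $1/8$, or the regular classes of some label contribute more than $\delta$. By Markov's inequality, the first event has probability at most the sum of $8/m_A$ over the irregular classes.

Consider a label $j$. Apply Lemma \ref{LEMsecond} with $(x,\lambda)=(z_j,\delta/2)$, and then Lemma \ref{LEMreduction} with $(x,z,k,\lambda)=(y,z_j,w,\delta)$. This gives the $(y,\delta)$-bound $1/\Omega_1+4\rho_p\tau(e(m))/\delta^2$.

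Consider a label $(j,i)$. Apply Lemma \ref{LEMsecond} with $(z'_i,\delta/4)$, then Lemma \ref{LEMreduction} with $(z_j,z'_i,v,\delta/2)$, and then Lemma \ref{LEMreduction} with $(y,z_j,w,\delta)$. This gives the $(y,\delta)$-bound $1/\Omega_1+1/\Omega_2+16\rho_p\tau(e(m))/\delta^2$.

In both cases the bound is at most $b(m)$. Summing over the labels completes the proof.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{PROPcost}]
For a cell $C$ of $X$, set
\[
\Psi(C):=\mu(\S\,|\,C)+\frac1H\sum_p\alpha_p(C).
\]
Consider the following tree. It stops if $\Psi(C)\ge1$, or if every unrevealed small prime has weight less than $\theta$ for $\S\cup\bigcup_p\A_p$. Otherwise it reveals the least unrevealed small prime of weight at least $\theta$.

Let $\Phi(C)$ be the sum of the weights of all unrevealed small primes. At a cell where the tree has not stopped, the total mass is at most $1+H\le N$, so $\Phi(C)\le wN$. Revealing a prime lowers the expectation of $\Phi$ by the weight of that prime, which is at least $\theta$. So from any such cell the expected number of further steps is at most $wN/\theta$. The tree therefore stops within the next $\lceil2wN/\theta\rceil$ steps with probability at least $1/2$. It follows that it runs for more than $D$ steps with probability at most $2^{-2L_2}\le1/L_1$. We cut it at depth $D$.

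Let $\ell$ be a leaf which was not cut. Then either $\Psi(\ell)\ge1$, or $\alpha_p(\ell)>1/4$ for some $p$, or Proposition \ref{PROPlight} applies and $\P(G\,|\,\ell)\ge L_1^{-1/2}$. Consequently
\[
1-\frac1{L_1}\le\E\,\Psi(\ell)+\sum_p\P\bigl(\alpha_p(\ell)>1/4\bigr)+\sqrt{L_1}\,\P(G).
\]
We have $\E\,\Psi(\ell)=\Psi(X)$. The other two terms are bounded by Proposition \ref{PROPonep} and Lemma \ref{LEMinfinity}, and the three bounds add up to $\sum_{A\in\A}c(m_A)/m_A$.
\end{proof}

\section{Proof of Theorem \ref{THM2}}\label{SECTHM2}

\subsection{The discrete model}

Following \cite{bw}, put $T_q:=\{1,\dots,q-1\}$ and consider a finite product of the sets $T_q$. A hyperplane is obtained by fixing the coordinates in a set $S$ of primes, called its support. A cover is a family of hyperplanes whose union is the whole product. The multiplicity of a family is the largest number of its members that share a support. The following lemma is the reduction of \cite[Section 3]{bw}, carried out for several covers at once. We recall its proof in the appendix.

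\begin{lemma}\label{LEMdiscrete}
If there are $M$ covers of joint multiplicity at most $s$, then $M'(s)\ge M$.
\end{lemma}

We use two operations.

\paragraph{Splitting.} Suppose that we have $t$ covers of joint multiplicity at most $s$, and let $p$ be a new prime. Take $p-1$ of the covers and restrict them to the $p-1$ values of the coordinate $p$, one value each. Their union is a new cover, all of whose supports contain $p$. In this way we add $\lfloor t/(p-1)\rfloor$ covers, and the joint multiplicity is still at most $s$. Starting from $s$ copies of the trivial cover and using the primes of $(a,b]$ in increasing order, we get $\sigma(a,b)$ covers, where
\begin{equation}\label{EQsigma}
s\frac{R(b)}{R(a)}\ \ge\ \sigma(a,b)\ \ge\ s\frac{R(b)}{R(a)}-\sum_{a<p\le b}\frac{R(b)}{R(p)}\ \ge\ s\frac{R(b)}{R(a)}-O\Bigl(\frac b{\log b}\Bigr).
\end{equation}

\paragraph{Spreading.} Suppose that a family of hyperplanes has multiplicity at most $\sigma(a,b)$ and uses no prime of $(a,b]$. Assign one of the $\sigma(a,b)$ covers above to each member, different members with the same support receiving different covers. Replace each member by its intersections with the hyperplanes of its cover. Each member is the union of its replacements, and the new family has multiplicity at most $s$.

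\subsection{Covering a small set with one large prime}

Let $z:=L_2/8$ and $y_0:=sL_1$. For an integer $1\le k\le L_4$, let $\zeta_k$ be the least prime with $\sum_{q\le\zeta_k}2/q\ge k+1$. Then $\zeta_k\le z$ and $R(\zeta_k)\asymp e^{k/2}$. Set
\[
P_k:=\frac{2^{k-1}sR(s)}{R(\zeta_k)}\asymp\Bigl(\frac2{\sqrt e}\Bigr)^ksL_1.
\]

\begin{lemma}\label{LEMsmallset}
There is a set $E_k\subset\prod_{q\le\zeta_k}T_q$ of density $\varepsilon_k\gg R(\zeta_k)/(2^k\sqrt k)$ with the following property. For every prime $p\in(s,P_k]$, the points whose coordinates up to $\zeta_k$ lie in $E_k$ can be covered by a family of multiplicity at most $s$ in which every support has largest element $p$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMsmallset}]
Choose vectors $h_q\in\F_2^k$ for $q\le\zeta_k$. Let $E_k$ be the set of points $u$ such that the vectors $h_q$ with $u_q=1$ span $\F_2^k$.

By (\ref{EQsigma}) we have $2^k\sigma(\zeta_k,s)\ge P_k$. So $T_p$ can be partitioned into blocks indexed by $\F_2^k$, each of size at most $\sigma(\zeta_k,s)$. For every set $S$ of primes up to $\zeta_k$, and every $b$ in the block of index $\sum_{q\in S}h_q$, take the hyperplane
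\[
\bigl\{u_q=1\mbox{ for all }q\in S,\quad u_p=b\bigr\}.
\]
If $u\in E_k$, every vector of $\F_2^k$ is a sum of some of the $h_q$ with $u_q=1$. Hence these hyperplanes cover $E_k\times T_p$. Their multiplicity is at most $\sigma(\zeta_k,s)$, and we spread them over the primes of $(\zeta_k,s]$.

It remains to choose the vectors. Let $Z$ be the number of $q\le\zeta_k$ with $u_q=1$, for a uniform point $u$. A family of at least $k$ independent uniform vectors spans $\F_2^k$ with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. So some choice of the $h_q$ gives $\varepsilon_k\ge\P(Z\ge k)/4$. Tilting by $2^Z$, we have
\[
\P(Z=j)=R(\zeta_k)\,2^{-j}\,\P(Z'=j),
\]
where $Z'$ is a sum of independent Bernoulli variables of parameters $2/q$, $q\le\zeta_k$. Its mean lies in $[k+1,k+2)$ and its variance is at most $k+2$. By Chebyshev's inequality, its most probable value has probability $\gg1/\sqrt k$. By Darroch's theorem \cite{darroch}, the most probable value of a sum of independent Bernoulli variables differs from the mean by at most $1$. So this value lies in $\{k,k+1,k+2\}$, and the bound on $\varepsilon_k$ follows.
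\end{proof}

\subsection{End of the proof}

Since $2>\sqrt e$, there is an absolute integer $k_0$ such that $P_k\ge2y_0$ for $k\ge k_0$ and $P_{k+k_0}\ge2P_k$, whenever these numbers are defined. Let $k$ run over the positive multiples of $k_0$ up to $L_4$. The intervals $(P_k/2,P_k]$ are then disjoint and lie above $y_0$. Let $\mathcal P$ be the set of primes in their union, and write $\varepsilon(p):=\varepsilon_k$ for $p\in(P_k/2,P_k]$. We have $|\mathcal P|\ll sL_3$ and
\begin{equation}\label{EQgain}
\sum_{p\in\mathcal P}\varepsilon(p)\gg\sum_k\frac{P_k}{L_1}\cdot\frac{R(\zeta_k)}{2^k\sqrt k}\gg s\sum_k\frac1{\sqrt k}\gg s\sqrt{L_4}.
\end{equation}
For a set $S$ of primes write $\phi_S:=\prod_{q\in S}(q-1)$. Let $S_0$ be the set of all primes up to $z$, so that $\phi_{S_0}\le L_1^{1/4}$. We form three collections of covers.\\

\noindent Collection 1: For each $p\in\mathcal P$, take the family given by Lemma \ref{LEMsmallset}. Complete it to a cover by adding the $(1-\varepsilon(p))\phi_{S_0}$ hyperplanes of support $S_0$ which lie outside the corresponding set $E_k$. This gives $|\mathcal P|$ covers. The number of added hyperplanes is
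\[
U:=\phi_{S_0}\sum_{p\in\mathcal P}(1-\varepsilon(p))\ll sL_3L_1^{1/4},
\]
which is less than $s_0:=\sigma(z,s)$ by (\ref{EQsigma}).\\

\noindent Collection 2: For $S\subset S_0$, the $\phi_S$ hyperplanes of support $S$ form a cover. Take $\lfloor s_0/\phi_S\rfloor$ copies of it if $S\ne S_0$, and $\lfloor(s_0-U)/\phi_{S_0}\rfloor$ copies if $S=S_0$. Since $\sum_{S\subset S_0}1/\phi_S=R(z)$, the number of covers obtained is at least
\[
s_0R(z)-\frac U{\phi_{S_0}}-2^{|S_0|}\ \ge\ sR(s)-\sum_{p\in\mathcal P}(1-\varepsilon(p))-o(s).
\]
Together with the $U$ hyperplanes added in Collection 1, these covers have multiplicity at most $s_0$. We spread all these hyperplanes over the primes of $(z,s]$. They then have multiplicity at most $s$, and their supports consist of primes up to $s$.\\

\noindent Collection 3: Run the splitting process over all primes up to $y_0$, and keep only the covers created at the primes of $(s,y_0]$. By (\ref{EQsigma}) there are at least $sR(y_0)-sR(s)-O(s)$ of them. The largest element of each of their supports lies in $(s,y_0]$.\\

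The three kinds of supports, with largest element above $y_0$, at most $s$, or in $(s,y_0]$, are distinct. So the joint multiplicity of all our covers is at most $s$. By Lemma \ref{LEMdiscrete},
\[
M'(s)\ge sR(y_0)+\sum_{p\in\mathcal P}\varepsilon(p)-O(s).
\]
Since $R(y_0)=e^\gamma(L_1+L_2)+O(1)$, Theorem \ref{THM2} follows from (\ref{EQgain}).

\appendix

\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{LEMsplit}]
Choose a $y$-smooth integer $n$ with probability $1/(nR(y))$. The exponents $v_q$ of its prime factors are independent, and $\P(v_q\ge k)=q^{-k}$. The probability that $q^2\mid n$ for some $q>z_0$ is at most $2/z_0$. Put
\[
X_j:=\frac1{\log z_j}\sum_{q\le z_j}v_q\log q.
\]
It suffices to show that the event $\{X_1,\dots,X_J>1/4\}$ has probability at most $2\cdot0.99^J$.

We have $X_j=X_{j-1}/16+W_j$, where $W_j\ge0$ is independent of $X_0,\dots,X_{j-1}$. For $z_0$ large, $\E X_0\le2$, $\E W_j\le2$, and $\P(W_j=0)=R(z_{j-1})/R(z_j)\ge1/32$. Suppose that $X_{j-1}=x$. If $x\le4$, then $W_j=0$ forces $X_j\le1/4$. Hence
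\[
\E\bigl[(128+X_j)1_{X_j>1/4}\,\big|\,X_0,\dots,X_{j-1}\bigr]\le
\left\{\begin{array}{ll}126+x/16&\mbox{if }x\le4,\\130+x/16&\mbox{if }x>4.\end{array}\right.
\]
In both cases this is at most $0.99\,(128+x)$. By induction, $128\,\P(X_1,\dots,X_J>1/4)\le130\cdot0.99^J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEMdiscrete}]
Let $\mathcal Q$ be the finite set of primes indexing the product. Choose a prime $P\notin\mathcal Q$, put $n:=M|\mathcal Q|P$, and choose an injection
\[
f:\{1,\dots,M\}\times\mathcal Q\times\Z/P\Z\to\{1,\dots,n\}.
\]
Consider the $i$-th cover. For each of its hyperplanes, with support $S$ and fixed values $u_q$, and for each choice of exponents $1\le k_q\le n$ for $q\in S$, take the class
\[
x\equiv u_q\,q^{k_q-1}\pmod{q^{k_q}}\qquad\mbox{for all }q\in S.
\]
These classes cover every integer that is divisible by no $q^n$ with $q\in\mathcal Q$. To cover the other integers, add for each $q\in\mathcal Q$ and each $a\in\Z/P\Z$ the class
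\[
x\equiv0\pmod{q^{f(i,q,a)}},\qquad x\equiv a\pmod P.
\]
We obtain $M$ covering systems. A modulus of the first kind determines $S$ and the exponents, so it is used at most $s$ times in all. The moduli of the second kind are divisible by $P$ and pairwise distinct.
\end{proof}

\end{document}
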